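\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\lip}{\mathsf{Lip}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\poly}{poly}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal Active Regression of Single-Index Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In active regression of a single-index model, one is given a matrix
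$A\in\R^{n\times d}$ and a Lipschitz function $f$, and must approximately minimize
$\norm{f(Ax)-b}_p$ while reading few entries of $b$. For $p\ge1$, Li and Tai obtained a
$(1+\eps)$-approximation from $d^{1\vee p/2}\eps^{-(2\vee p)}\poly\log(d/\eps)$ queries.
We prove that the query complexity is $\Theta_p(d^{1\vee p/2}\eps^{-(2\vee p)})$, with no
logarithmic factor in either direction, for every $p>0$, every $d$ and every small $\eps$.
The algorithm is non-adaptive, whereas the lower bound holds for adaptive algorithms and
for the ReLU function. When $f$ is unknown and $p\ge1$, we show that one additional factor
of $\log n$ suffices and that a logarithmic dependence on $n$ is unavoidable.
\end{abstract}

\section{Introduction}

In active regression the data matrix $A\in\R^{n\times d}$ is available for free, and each
entry of the label vector $b\in\R^n$ has to be paid for. For the linear problem
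$\min_x\norm{Ax-b}_p$, the number of labels needed for a $(1+\eps)$-approximation was
studied by Chen and Price~\cite{CP19} for $p=2$, by Chen and Derezi\'nski~\cite{CD21} and
Parulekar et al.~\cite{PPP21} for $p=1$, and by Musco et al.~\cite{MMWY22} for general $p$.

A single-index model passes the linear prediction through a Lipschitz link function $f$,
which leads to the problem $\min_x\norm{f(Ax)-b}_p$ with $f$ acting on each entry. Gajjar
et al.~\cite{GHM23} introduced the active version for $p=2$. They showed that $\poly(d)$
labels cannot give a purely multiplicative guarantee, so one also allows an additive error
proportional to $\eps\norm{Ax^*}_p^p$, where $x^*$ is an optimal solution. Constant-factor
approximations of this kind were given in~\cite{GHM23,HLST24,GTX24}.

Li and Tai~\cite{LT25} gave the first $(1+\eps)$-approximation. Writing
\[
Q=Q_p(d,\eps):=\frac{d^{1\vee\frac p2}}{\eps^{2\vee p}},
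\]
their main theorem says that $O(Q\poly\log(d/\eps))$ queries suffice for $p\ge1$. They
proved the lower bound $\Omega(d/\eps^{2\vee p})$ and asked whether $d^{p/2}/\eps^p$ is the
right order for $p>2$. In, Li, Tai and Wu~\cite{ILTW26} recently proved the lower bound
$\Omega(Q/\log^{p/2}(d/\eps))$ for $p>2$ and $d\gtrsim\log(d/\eps)$. They also showed that
$O(Q\poly\log n)$ queries suffice when $f$ is unknown, and asked whether the factors of
$\log n$ can be removed there.

For a known link function, these results leave a polylogarithmic gap for every $p\ge1$.
This paper closes the gap, and also covers $0<p<1$.

\subsection{Problem Definition}

Let $\lip_L$ be the set of $L$-Lipschitz functions $f:\R\to\R$ with $f(0)=0$. An algorithm
receives $A$ and $f\in\lip_L$, and may query entries of $b$. Put
\[
\cL(x)=\norm{f(Ax)-b}_p^p,\qquad \opt=\min_x\cL(x),
\]
and let $x^*$ be a minimizer for which $\norm{Ax^*}_p$ is smallest. As in~\cite{LT25}, the
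task is to return $\hat x$ with
\begin{equation}\label{eq:goal}
\cL(\hat x)\le\opt+\eps\big(\opt+L^p\norm{Ax^*}_p^p\big).
\end{equation}
We call such an $\hat x$ \emph{valid}. The cost of an algorithm is its worst-case number of
queries. Like the earlier algorithms, ours ends by solving a nonconvex minimization
problem. Its objective differs from theirs, and we make no claim about running time.

\subsection{Our Results}

The main theorem removes all logarithmic factors from the bound of~\cite{LT25} and extends
it to every $p>0$. It also competes with all vectors $x$ at once, and taking $x=x^*$
gives~\eqref{eq:goal}.

\begin{theorem}\label{thm:upper}
Let $p>0$ and $\eps,\delta\in(0,1/2)$. There is a randomized algorithm that, given
$A\in\R^{n\times d}$ and $f\in\lip_L$, makes $O_p(Q\log(1/\delta))$ non-adaptive queries to
$b$ and, with probability at least $1-\delta$, returns $\hat x$ such that
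\[
\norm{f(A\hat x)-b}_p^p\le(1+\eps)\norm{f(Ax)-b}_p^p+\eps L^p\norm{Ax}_p^p
\qquad\text{for all }x\in\R^d.
\]
\end{theorem}

In the next two theorems $f(t)=t_+=\max\{t,0\}$, $L=1$, $d\ge1$ is arbitrary, and $\eps$ is
smaller than a constant depending only on $p$. Queries may be adaptive.

\begin{theorem}\label{thm:lower1}
Let $p>0$. There is a matrix $A$ with $d$ columns for which any algorithm that
achieves~\eqref{eq:goal} with probability at least $4/5$ for every $b$ makes
$\Omega_p(d/\eps^2)$ queries.
\end{theorem}

\begin{theorem}\label{thm:lower2}
Let $p\ge2$ and $\delta\in(0,1/5]$. There is a matrix $A$ with $d$ columns for which any
algorithm that achieves~\eqref{eq:goal} with probability at least $1-\delta$ for every $b$
makes $\Omega_p(d^{p/2}\eps^{-p}\log(1/\delta))$ queries.
\end{theorem}

Theorem~\ref{thm:lower1} is a variant of the lower bound in~\cite{LT25}, included to cover
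$p<1$ and the ReLU function. Theorem~\ref{thm:lower2} removes both the logarithmic loss and
the restriction on $d$ from the bound in~\cite{ILTW26}. Together, the three theorems show
that \emph{the query complexity is $\Theta_p(Q)$ for every $p>0$}. For $p\ge2$ they also
determine the dependence on the failure probability.

The same method answers the question of~\cite{ILTW26} on unknown link functions. Here
$\opt$ and $x^*$ are defined by minimizing over $f\in\lip_1$ as well.

\begin{theorem}\label{thm:unknown}
Let $p\ge1$, $n\ge2d$ and $\eps,\delta\in(0,1/2)$.
\begin{enumerate}
\item[(a)] With $O_p(Q\log n\log(1/\delta))$ non-adaptive queries one can find, with
probability at least $1-\delta$, a pair $(\hat f,\hat x)\in\lip_1\times\R^d$ such that
$\norm{\hat f(A\hat x)-b}_p^p\le(1+\eps)\norm{f(Ax)-b}_p^p+\eps\norm{Ax}_p^p$ for all
$(f,x)\in\lip_1\times\R^d$.
\item[(b)] If $\eps$ is smaller than a constant depending on $p$, then finding a pair that
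satisfies~\eqref{eq:goal} with probability at least $4/5$ requires $\Omega(\log n)$
queries, even for $d=1$. Non-adaptive algorithms require $\Omega(d\log(n/d))$ queries.
\end{enumerate}
\end{theorem}

\section{Proof Overview}

\subsection{Upper Bound}

\paragraph{Sampling Only the Cross Term}
We keep the Lewis weight sampling and the regularizer $\eps\norm{Ax}_p^p$
of~\cite{GTX24,LT25}. Those analyses need the sample to be a subspace embedding, which takes
$\Omega(d\log d)$ independent draws by the coupon collector bound. We avoid the embedding
by writing
\begin{equation}\label{eq:split}
\cL(x)=\norm{f(Ax)}_p^p+\norm b_p^p+\Psi(x).
\end{equation}
The first term can be computed without labels, and the second does not depend on $x$. We
therefore estimate only $\Psi$. (Subtracting a term independent of $x$ is familiar
from~\cite{CD21,PPP21,MMWY22}. For $p=2$, treating the first term exactly is the classical
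device of using a known design covariance.) Each summand of $\Psi$ vanishes when its label
does, and the estimates below exploit this.

\paragraph{The Case $p\le1$}
The increments of each summand are capped by the size of its label. We expand $x$ along a
random Kaczmarz sequence~\cite{KM01,SV09}. The coefficients are rescaled entries of $Ax$,
and the terms decay geometrically after $O(d)$ steps. This reduces a general subspace of
$L_p$ to roughly $d$ coordinates, a role that the Kadison--Singer theorem plays for
zonotopes in~\cite{BRR23}. We then round the coefficients randomly at each scale and chain
using Shannon entropy, in the manner of~\cite{AB07,AAV18}.

\paragraph{The Case $p>1$}
For $p\le2$, Gaussian comparison leaves a linear process, and a moment inequality bounds
it. For $p>2$ a nonlinear term remains. We compare it with a sum of Gaussian-smoothed ramp
functions. Each of these can be bounded directly by the variational method with Gaussian
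posteriors~\cite{CG17,Z24,A25}, and the resulting bounds decay geometrically.

\subsection{Lower Bound}

Li and Tai~\cite{LT25} let a hidden label of size $1/\eps$ among $\eps^{-p}$ equal rows
break a tie between two solutions. We create a tie between about $d^{p/2}$ solutions. One
group of rows, whose labels are public, simulates the tester of a locally testable code
and forces every minimizer close to a codeword. Each codeword has its own block of about
$\eps^{-p}$ rows, and a large label hidden in one block decides which codeword wins. As
in~\cite{ILTW26}, a valid output yields a short list that contains the hidden index, so the
algorithm has to search a constant fraction of the rows in these blocks.

\section{Preliminaries}

\paragraph{Notation}
Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $p$. We write $u\vee v$ and
$u\wedge v$ for the maximum and the minimum. For all $p>0$ we have
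$\norm{u+v}_p^p\le2^p(\norm u_p^p+\norm v_p^p)$. Shannon entropy and relative entropy are
denoted by $H$ and $\KL$, and logarithms are natural.

\paragraph{Lewis Weights}
We use Lewis's theorem~\cite{L78} in the following form; see~\cite{SZ01} for $p<1$. The
numbers $d\mu_i$ are the Lewis weights of $A$.

\begin{lemma}\label{lem:lewis}
Let $p>0$, and let $A\in\R^{n\times d}$ have rank $d$ and no zero row. There are a positive
probability vector $\mu$, an invertible matrix $T$ and $a_1,\dots,a_n\in\R^d$ such that
\[
(ATx)_i=\mu_i^{1/p}\langle a_i,x\rangle,\qquad \norm{a_i}_2^2=d,\qquad
\sum_i\mu_ia_ia_i^\top=I .
\]
\end{lemma}

\paragraph{Gaussian Processes}
A centered Gaussian process $Z$ has the canonical metric
$d_Z(s,t)=(\E(Z_s-Z_t)^2)^{1/2}$. As usual, $\E\sup Z$ is the supremum of the expected
maxima over finite subsets. The Sudakov--Fernique inequality states that $d_Z\le d_{Z'}$
implies $\E\sup Z\le\E\sup Z'$. Only for Theorem~\ref{thm:unknown}, we also use Talagrand's
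functional $\gamma_2$ and three of its properties~\cite{T21}: $\E\sup Z$ and
$\gamma_2(T,d_Z)$ agree up to absolute constants; $\gamma_2$ is at most a constant times
Dudley's integral; and
$\gamma_2(T_1\times T_2,d_1+d_2)\lesssim\gamma_2(T_1,d_1)+\gamma_2(T_2,d_2)$.

\paragraph{The Variational Inequality}
The next lemma is standard in PAC-Bayesian analysis.

\begin{lemma}\label{lem:var}
Let $\pi$ be a fixed probability measure and $Y(z)$ a measurable random function with
$\E e^{Y(z)}\le1$ for every $z$. Then
$\E\sup_\varrho\big[\int Y\,d\varrho-\KL(\varrho\|\pi)\big]\le0$, where $\varrho$ ranges over
probability measures with $\KL(\varrho\|\pi)<\infty$.
\end{lemma}
\begin{proof}
By the Donsker--Varadhan formula the supremum is $\log\int e^Yd\pi$. Apply Jensen's
inequality.
\end{proof}

\paragraph{Linearity Testing}
A character of a vector space $V$ over $\mathbb F_2$ is a homomorphism $V\to\{\pm1\}$.

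\begin{lemma}[\cite{BLR93,BCHKS96}]\label{lem:blr}
Let $V$ be finite and $F:V\to\{\pm1\}$. If $F(v)F(w)F(v+w)\ne1$ for a fraction $\theta$ of
the pairs $(v,w)$, then $F$ differs from some character on at most a fraction $\theta$
of $V$.
\end{lemma}

\section{Upper Bound}

Dividing $f$ and $b$ by $L$, we assume $L=1$. Zero rows of $A$ add the same nonnegative
constant to every loss, so we delete them. Since only the column space matters, we also
assume that $A$ has rank $d$ and that $T=I$ in Lemma~\ref{lem:lewis}.

\subsection{Algorithm}

Let $\phi(u,v)=|u-v|^p-|u|^p-|v|^p$. The cross term in~\eqref{eq:split} and its estimator
are
\begin{equation}\label{eq:estimator}
\Psi(x)=\sum_{i=1}^n\phi\big(f((Ax)_i),b_i\big),\qquad
\widehat\Psi(x)=\frac1m\sum_{j=1}^m\frac{\phi\big(f((Ax)_{i_j}),b_{i_j}\big)}{\mu_{i_j}},
\end{equation}
where $i_1,\dots,i_m$ are independent with law $\mu$. Algorithm~\ref{alg:main} uses a median
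of such estimators; $C_p$ is a sufficiently large constant.

\begin{algorithm}[ht]
\caption{Active regression by sampling the cross term}\label{alg:main}
\begin{algorithmic}[1]
\STATE Set $m=\lceil C_pQ\rceil$ and $\eps_0=\eps/(3+2^{p+1})$.
\STATE Form an odd number $\Theta(\log(1/\delta))$ of independent copies of $\widehat\Psi$,
querying the labels they use.
\STATE Let $\widetilde\Psi(x)$ be the median of their values at $x$.
\STATE Return a minimizer $\hat x$ of
$\norm{f(Ax)}_p^p+\widetilde\Psi(x)+2\eps_0\norm{Ax}_p^p$, or $0$ if there is none.
\end{algorithmic}
\end{algorithm}

\subsection{Equivalent Statement}

We turn the sums over rows into expectations. Define
\[
t_i(x)=\langle a_i,x\rangle,\quad y_i=\mu_i^{-1/p}b_i,\quad
f_i(t)=\mu_i^{-1/p}f(\mu_i^{1/p}t),\quad \psi_i(t)=\phi(f_i(t),y_i).
\]
Each $f_i$ lies in $\lip_1$, and $\psi_i(0)=0$. For a quantity $h=(h_i)$ indexed by rows,
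write
\[
\E_\mu h=\sum_i\mu_ih_i,\qquad \hE h=\frac1m\sum_jh_{i_j},\qquad
G(h)=\frac1{\sqrt m}\sum_jg_jh_{i_j},
\]
where the $g_j$ are independent standard Gaussians, independent of the sample. We omit the
row index inside these operators. Since $\phi$ is homogeneous of degree $p$,
\[
\Psi(x)=\E_\mu\psi(t(x)),\quad \widehat\Psi(x)=\hE\psi(t(x)),\quad
\norm{Ax}_p^p=\E_\mu|t(x)|^p,\quad \norm b_p^p=\E_\mu|y|^p .
\]
Let $B=\{x:\norm{Ax}_p\le1\}$. We have
$\norm x_2^2=\E_\mu t(x)^2\le\sqrt d\,\norm x_2\,\E_\mu|t(x)|$, so every $x\in B$ satisfies
\begin{equation}\label{eq:radius}
\norm x_2\le\sqrt d\quad\text{if }p\ge1,\qquad\qquad
\norm x_2\le1\ \text{ and }\ |t_i(x)|\le\sqrt d\quad\text{if }p\ge2.
\end{equation}
Theorem~\ref{thm:upper} reduces to the following bound on $B$.

\begin{lemma}\label{lem:main}
There is $c=c(p)>0$ such that, for all $f\in\lip_1$, $\eps\in(0,1)$, $m\ge Q$ and
$\norm b_p\le\eta\le1$,
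\[
\E\sup_{x\in B}|\widehat\Psi(x)-\Psi(x)|\lesssim\eps\eta^c .
\]
\end{lemma}

\subsection{Correctness}\label{sec:correct}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We claim that, with probability at least $1-\delta$,
\begin{equation}\label{eq:uniform}
|\widetilde\Psi(x)-\Psi(x)|\le\eps_0\big(\norm{Ax}_p^p+\norm b_p^p\big)
\qquad\text{for all }x\in\R^d.
\end{equation}
If $b=0$, both functions vanish. Otherwise, for $k\ge0$ put $r=2^k\norm b_p$, and apply
Lemma~\ref{lem:main} to the link $f(r\,\cdot)/r$ and the labels $b/r$. This gives
$\E\sup_{rB}|\widehat\Psi-\Psi|\lesssim\eps2^{-ck}r^p$ whenever $m\ge Q$. If $k$ is the least
index with $x\in rB$, then $r^p\le2^p(\norm{Ax}_p^p+\norm b_p^p)$. Summing over $k$ yields
\[
\E\sup_{x\in\R^d}\frac{|\widehat\Psi(x)-\Psi(x)|}{\norm{Ax}_p^p+\norm b_p^p}\lesssim\eps .
\]
Use this with $\eps$ replaced by a small constant multiple of itself, which is allowed when
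$C_p$ is large. By Markov's inequality each copy of $\widehat\Psi$ satisfies the bound
in~\eqref{eq:uniform} with probability at least $0.9$. By a Chernoff bound, more than half of
the copies do so with probability at least $1-\delta$, and then so does their median.

Assume~\eqref{eq:uniform}. After adding $\norm b_p^p$, the objective of the algorithm lies
between
\[
\cL(x)+\eps_0\norm{Ax}_p^p-\eps_0\norm b_p^p\qquad\text{and}\qquad
\cL(x)+3\eps_0\norm{Ax}_p^p+\eps_0\norm b_p^p .
\]
It is continuous and tends to infinity with $x$, so a minimizer exists. For every $x$ we get
$\cL(\hat x)\le\cL(x)+3\eps_0\norm{Ax}_p^p+2\eps_0\norm b_p^p$. The theorem follows because
$\norm b_p^p\le2^p(\cL(x)+\norm{Ax}_p^p)$.
\end{proof}

\subsection{Concentration Bounds}

\subsubsection{Proof of Lemma~\ref{lem:main}}

We first bound the increments of $\psi_i$. For $p\le1$, the inequality
$\big||u|^p-|v|^p\big|\le|u-v|^p$, applied to the four terms of the difference paired in two
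ways, gives
\begin{equation}\label{eq:inc1}
|\psi_i(t)-\psi_i(t')|\le2\big(|t-t'|\wedge|y_i|\big)^p .
\end{equation}
For $p>1$, the derivative $\partial_u\phi(u,v)$ is the difference of the values of
$p\,|s|^{p-1}\operatorname{sgn}s$ at $s=u-v$ and $s=u$. Hence
\begin{equation}\label{eq:deriv}
|\partial_u\phi(u,v)|\lesssim|v|^{p-1}+\one_{\{p>2\}}|v||u|^{p-2}.
\end{equation}
Put $\Phi_i(t)=|y_i|^{p-1}t+\one_{\{p>2\}}|y_i||t|^{p-2}t$. As $f_i\in\lip_1$, we have
$|\psi_i'|\lesssim\Phi_i'$ almost everywhere, and so
\begin{equation}\label{eq:inc2}
|\psi_i(t)-\psi_i(t')|\lesssim|\Phi_i(t)-\Phi_i(t')| .
\end{equation}
The right-hand sides of~\eqref{eq:inc1} and~\eqref{eq:inc2} no longer involve $f$. The
following three lemmas, proved in the next subsections, control the corresponding processes.

\begin{lemma}\label{lem:small}
Let $0<p\le1$, fix any $i_1,\dots,i_m$, and put $\rho(v)^2=\hE(|t(v)|\wedge|y|)^{2p}$. If $Z$
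is a centered Gaussian process on $\R^d$ with $Z_0=0$ and $d_Z(x,x')\le\rho(x-x')$, then
$\E\sup_BZ\lesssim(d\,\hE|y|^p)^{1/2}$.
\end{lemma}

\begin{lemma}\label{lem:mid}
Let $1<p\le2$, $m\ge d$ and $\norm b_p\le\eta$. Then
$\E\sup_{x\in B}G(\Phi(t(x)))\lesssim\sqrt d\,\eta^{p-1}$.
\end{lemma}

\begin{lemma}\label{lem:large}
Let $p>2$, $m\ge Q$, $\norm b_p\le\eta\le1$ and $\max_i|y_i|\le\sqrt d/\eps$. Then
$\E\sup_{x\in B}G(\Phi(t(x)))\lesssim\eps\sqrt{Q\eta}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
If $p>2$, we first discard very large labels, as in~\cite{MMWY22,LT25}. When
$|y_i|>\sqrt d/\eps$ and $x\in B$, \eqref{eq:radius} and~\eqref{eq:inc2} give
$|\psi_i(t_i(x))|\lesssim\sqrt d\,|y_i|^{p-1}\le\eps|y_i|^p$. These rows therefore contribute
$O(\eps\eta^p)$ to the expected supremum. Replacing their labels by $0$ removes their terms
from both $\Psi$ and $\widehat\Psi$, so we may assume $\max_i|y_i|\le\sqrt d/\eps$.

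For every $p$, symmetrization with Gaussian multipliers gives
\begin{equation}\label{eq:sym}
\E\sup_B|\widehat\Psi-\Psi|\lesssim m^{-1/2}\,\E\sup_{x\in B}G(\psi(t(x))).
\end{equation}
No absolute value is needed on the right, since the process is symmetric and vanishes at
$0\in B$. Condition on the sample. For $p\le1$, use~\eqref{eq:inc1} and
Lemma~\ref{lem:small}, and then average using $\E\hE|y|^p\le\eta^p$. For $p>1$,
use~\eqref{eq:inc2} and the Sudakov--Fernique inequality, and then average using
Lemma~\ref{lem:mid} or~\ref{lem:large}. Since $\sqrt d=\eps\sqrt Q$ for $p\le2$, the
expectation on the right of~\eqref{eq:sym} is $O(\eps\sqrt Q\,\eta^c)$ in all cases.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:small}}

Let $\beta=\hE|y|^p$. If $\beta=0$ there is nothing to prove. Otherwise put
$\kappa=\sqrt{d/\beta}$ and $\norm v_*^2=\hE\,|y|^pt(v)^2$. This quadratic form has trace
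$d\beta$. For every $\tau>0$,
\begin{equation}\label{eq:rho}
\rho(v)^2\le\hE(\tau\wedge|y|)^{2p}+\tau^{p-2}\norm v_*^2 .
\end{equation}
Indeed, the first term covers the rows with $|t|\le\tau$ or $|y|\le\tau$, and on the other
rows $|t|^{2p}\le\tau^{2p-2}t^2\le\tau^{p-2}|y|^pt^2$. Also, $\rho$ is bounded and
continuous, and $\rho(x+v)=\rho(x)$ whenever $\norm v_*=0$.

Fix a finite set $T\subseteq B$, and let $\xi$ be a maximizer of $Z$ on $T$. We must show
$\E Z_\xi\lesssim\sqrt{d\beta}$. The numbers $\nu_i=(\E|t_i(\xi)|^p)^{1/p}$ satisfy
$\E_\mu\nu^p\le1$.

\paragraph{Expansion}
Draw $k_1,k_2,\dots$ independently from $\mu$. Each $P_l=I-a_{k_l}a_{k_l}^\top/d$ is an
orthogonal projection with mean $(1-1/d)I$. Put $R_0=I$, $R_l=P_1\cdots P_l$ and
$v_l=R_{l-1}a_{k_l}/d$. Since $R_{l-1}-R_l=v_la_{k_l}^\top$,
\begin{equation}\label{eq:kacz}
x-R_Jx=\sum_{l\le J}t_{k_l}(x)\,v_l\qquad\text{for all }x\text{ and }J.
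\end{equation}
By induction $\E R_lR_l^\top=(1-1/d)^lI$, so $R_l\to0$ almost surely. Moreover
$\E v_lv_l^\top=d^{-2}(1-1/d)^{l-1}I$, and therefore $\E\kappa^2\norm{v_l}_*^2=(1-1/d)^{l-1}$.
Define $s$ by $1/s=1/p+1/2$, and put $w_l=(\nu_{k_l}\kappa\norm{v_l}_*)^s$. H\"older's
inequality gives
\[
\E\sum_{l\ge1}w_l\le\sum_{l\ge1}(1-1/d)^{(l-1)s/2}\le 2d/s .
\]
Fix a realization for which $R_l\to0$ and $\sum_lw_l\le2d/s$. From now on $k_l$, $v_l$ and
$w_l$ are deterministic.

\paragraph{Rounding}
Fix $J$. Below, $l$ ranges over the indices $l\le J$ with $\norm{v_l}_*>0$, and $\tau$ ranges
over the integer powers of $2$. Let the $U_{l,\tau}$ be independent, uniform on $[0,1)$, and
independent of $Z$. For $x\in T$ define
\[
\Delta_{l,\tau}=\frac{\tau^{1+p/2}}{\kappa\norm{v_l}_*},\qquad
K_{l,\tau}(x)=\Big\lfloor\frac{t_{k_l}(x)}{\Delta_{l,\tau}}+U_{l,\tau}\Big\rfloor,\qquad
x_\tau=\sum_lK_{l,\tau}(x)\Delta_{l,\tau}v_l .
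\]
For a real number $z$, the rounding $K=\lfloor z+U\rfloor$ has mean $z$ and variance at most
$1\wedge|z|^p$, and $\E|K|^p\le(\E|K|)^p=|z|^p$. In our case
\[
\E\Big|\frac{t_{k_l}(\xi)}{\Delta_{l,\tau}}\Big|^p=r_{l,\tau}:=\Big(\frac{w_l}{\tau^p}\Big)^{1+p/2}.
\]
Any integer random variable $K$ with $\E|K|^p\le r$ satisfies
\[
H(K)\lesssim h(r):=r'\log(2/r')+\log(1+r),\qquad r'=r\wedge1,\quad h(0)=0 .
\]
To see this, use $H(K)\le\E\log(1/\pi(K))$ with $\pi(0)=1-r'/2$ and $\pi(k)$ proportional to
$k^{-2}$ for $k\ne0$. Then note that $\Pr(K\ne0)\le r'$ and
$\E\log(1\vee|K|)\le p^{-1}\log(1+r)$.

Put $H_\tau=\sum_lh(r_{l,\tau})$. Given $\xi$, the rounding errors are independent and
centered, and $\xi_\tau$ and $\xi_{2\tau}$ have the same mean. Since $1\wedge r\lesssim h(r)$
and entropy is subadditive,
\begin{equation}\label{eq:round}
\E\norm{\xi_\tau-\xi_{2\tau}}_*^2\lesssim\kappa^{-2}\tau^{2+p}(H_\tau+H_{2\tau}),\qquad
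H(\xi_\tau,\xi_{2\tau})\lesssim H_\tau+H_{2\tau}.
\end{equation}
With $\chi=w_l/\tau^p$ we have $h(r_{l,\tau})\lesssim\chi^{1+p/4}\wedge\chi^{1/2}$. Thus
$\tau^ph(r_{l,\tau})\lesssim w_l(\chi^{p/4}\wedge\chi^{-1/2})$ when $w_l>0$, and summing two
geometric series gives
\begin{equation}\label{eq:budget}
\sum_\tau\tau^pH_\tau\lesssim\sum_lw_l\lesssim d .
\end{equation}

\paragraph{Chaining}
Apply Lemma~\ref{lem:var} to $Y(u,u')=\lambda(Z_u-Z_{u'})-\lambda^2\rho(u-u')^2/2$. Take for
$\pi$ the law of $(\xi_\tau,\xi_{2\tau})$, which has finite support, and for $\varrho$ the
point mass at the realized pair. We obtain
\[
\E[Z_{\xi_\tau}-Z_{\xi_{2\tau}}]\le\frac{H(\xi_\tau,\xi_{2\tau})}\lambda
+\frac\lambda2\,\E\rho(\xi_\tau-\xi_{2\tau})^2 .
\]
For $\lambda=\kappa\tau^{-p}$, \eqref{eq:rho} and~\eqref{eq:round} bound the right-hand side by
a constant times
\[
\kappa^{-1}\tau^p(H_\tau+H_{2\tau})+\kappa\,\tau^{-p}\,\hE(\tau\wedge|y|)^{2p}.
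\]
We have $\sum_\tau\tau^{-p}(\tau\wedge|y|)^{2p}\lesssim|y|^p$. Together
with~\eqref{eq:budget}, telescoping gives
\[
\E[Z_{\xi_\tau}-Z_{\xi_{\tau'}}]\lesssim d/\kappa+\kappa\beta=2\sqrt{d\beta}
\qquad\text{for all }\tau<\tau'.
\]
It remains to pass to the two ends of the chain. As $\tau'\to\infty$ we have
$\Pr(x_{\tau'}\ne0)\to0$ for each $x\in T$, so
$\E|Z_{\xi_{\tau'}}|\le\sum_{x\in T}\E\rho(x_{\tau'})\to0$. As $\tau\to0$, \eqref{eq:kacz} gives
\[
\E|Z_\xi-Z_{\xi_\tau}|\le\sum_{x\in T}\E\rho(x-x_\tau)\longrightarrow\sum_{x\in T}\rho(R_Jx).
\]
The last sum tends to $0$ as $J\to\infty$. Hence $\E Z_\xi\lesssim\sqrt{d\beta}$. \qed

\subsubsection{Proof of Lemma~\ref{lem:mid}}

Let $q=p/(p-1)\ge2$ and $V=m^{-1/2}\sum_jg_j|y_{i_j}|^{p-1}a_{i_j}$. For $x\in B$,
Lemma~\ref{lem:lewis} and H\"older's inequality give
\[
G(\Phi(t(x)))=\langle x,V\rangle=\E_\mu\,t(x)t(V)\le\big(\E_\mu|t(V)|^q\big)^{1/q}.
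\]
The numbers $\pi_{ki}=\mu_i\langle a_k,a_i\rangle^2/d$ satisfy $\sum_i\pi_{ki}=1$ and
$\sum_k\mu_k\pi_{ki}=\mu_i$. Rosenthal's inequality for independent centered variables
states that $\E|\sum X_j|^q\lesssim(\sum\E X_j^2)^{q/2}+\sum\E|X_j|^q$. Since
$|\langle a_k,a_i\rangle|\le d$, it yields
\[
\E|t_k(V)|^q\lesssim\Big(d\sum_i\pi_{ki}|y_i|^{2p-2}\Big)^{q/2}
+m^{1-q/2}d^{q-1}\sum_i\pi_{ki}|y_i|^p\le2d^{q/2}\sum_i\pi_{ki}|y_i|^p,
\]
where the last step uses Jensen's inequality and $m\ge d$. Averaging over $k\sim\mu$ gives
$\E\E_\mu|t(V)|^q\lesssim d^{q/2}\eta^p$. Take $q$-th roots and apply Jensen's inequality
once more. \qed

\subsubsection{Proof of Lemma~\ref{lem:large}}

\paragraph{Smoothed Ramps}
Let $\zeta(s)=\int_0^s\one\{1/4\le|u|\le2\}\,du$. For $k\ge1$ put $\sigma_k=(128pk)^{-1/2}$ and
$F_k(s)=\E\zeta(s+\sigma_kg)$, with $g$ a standard Gaussian. Then
\begin{equation}\label{eq:tail}
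\Pr(\sigma_k|g|>1/8)\le2e^{-pk}\le1/2 .
\end{equation}
Hence $0\le F_k'\le1$ everywhere, and $F_k'(s)\ge1/2$ for $1/2\le|s|\le1$. For
$\tau\in\{\sqrt d,\sqrt d/2,\sqrt d/4,\dots\}$ let
$S_{\tau,k}=\{i:2^{-k}\tau<|y_i|\le2^{1-k}\tau\}$, and define
\[
\widetilde\Phi_i(t)=|y_i|^{p-1}t+\sum_{\tau,k}2^{-k}\tau^p\,\one_{S_{\tau,k}}(i)\,F_k(t/\tau).
\]
Only finitely many terms are nonzero. We claim that $\Phi_i'(t)\lesssim\widetilde\Phi_i'(t)$
for $|t|\le\sqrt d$. The linear term suffices if $|t|\le|y_i|$ or $y_i=0$. Otherwise choose
$\tau$ with $\tau/2<|t|\le\tau$. Then $i\in S_{\tau,k}$ for some $k\ge1$, and
$|y_i||t|^{p-2}\le2^{1-k}\tau^{p-1}$, which proves the claim. By~\eqref{eq:radius} and the
Sudakov--Fernique inequality,
\begin{equation}\label{eq:ramps}
\E\sup_{x\in B}G(\Phi(t(x)))\lesssim\E\norm V_2+\sum_{\tau,k}2^{-k}\tau^pW_{\tau,k},
\end{equation}
where $V$ is as in the previous proof and
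$W_{\tau,k}=\E\sup_{x\in B}G\big(\one_{S_{\tau,k}}F_k(t(x)/\tau)\big)$. The first term is
small enough, because
\[
\E\norm V_2^2=d\,\E_\mu|y|^{2p-2}\le d(\sqrt d/\eps)^{p-2}\eta^p=\eps^2Q\eta^p .
\]

\paragraph{Two Bounds for One Ramp}
Fix $\tau$ and $k$, and write $S=S_{\tau,k}$ and $W=W_{\tau,k}$. By Markov's inequality,
$\mu(S)\le(2^k\eta/\tau)^p$. Since $F_k$ is $1$-Lipschitz, comparison with a linear process
gives $W\le\tau^{-1}\sqrt{d\,\mu(S)}$. That is,
\begin{equation}\label{eq:W1}
\tau^pW\le\sqrt d\,\tau^{p/2-1}(2^k\eta)^{p/2}.
\end{equation}
For the second bound, let $\varrho_x$ be the Gaussian measure with mean $x$ and covariance
$\sigma_k^2\tau^2I/d$, and put
\[
X(z)=G\big(\one_S\,\zeta(t(z)/\tau)\big),\qquad \omega(z)=\mu\{i\in S:|t_i(z)|>\tau/4\}.
\]
Because $\norm{a_i}_2^2=d$ for every $i$, we have
$G(\one_SF_k(t(x)/\tau))=\int X\,d\varrho_x$. For $x\in B$, \eqref{eq:radius}
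and~\eqref{eq:tail} give
\[
\KL(\varrho_x\|\varrho_0)=\frac{d\norm x_2^2}{2\sigma_k^2\tau^2}\lesssim\frac{kd}{\tau^2},\qquad
\int\omega\,d\varrho_x\le\mu\{|t(x)|>\tau/8\}+2e^{-pk}\mu(S)\lesssim\tau^{-p}.
\]
Recall that $|\zeta|\le2$ and that $\zeta$ vanishes on $[-1/4,1/4]$. As $e^u\le1+4u$ on
$[0,2]$, for $0<\lambda\le\sqrt m$ the expectation over both the sample and the multipliers
satisfies
\[
\E e^{\lambda X(z)}=\Big(\E_\mu\exp\frac{\lambda^2\one_S\,\zeta(t(z)/\tau)^2}{2m}\Big)^m
\le e^{8\lambda^2\omega(z)} .
\]
Lemma~\ref{lem:var}, with $Y=\lambda X-8\lambda^2\omega$ and $\pi=\varrho_0$, now gives
$W\lesssim kd/(\lambda\tau^2)+\lambda\tau^{-p}$. We take $\lambda=\sqrt d\,\tau^{p/2-1}$, which
is at most $d^{p/4}\le\sqrt m$, and obtain
\begin{equation}\label{eq:W2}
\tau^pW\lesssim k\sqrt d\,\tau^{p/2-1}.
\end{equation}

\paragraph{Summation}
We have $k\wedge(2^k\eta)^{p/2}\le k(2^k\eta)^{1/2}$. By~\eqref{eq:W1} and~\eqref{eq:W2}, the
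sum in~\eqref{eq:ramps} is therefore at most a constant times
\[
\sum_\tau\sqrt d\,\tau^{p/2-1}\sum_{k\ge1}k2^{-k/2}\sqrt\eta\lesssim d^{p/4}\sqrt\eta
\le\eps\sqrt{Q\eta}.
\]
The sum over $\tau$ converges because $p>2$. \qed

\subsection{Unknown Link Functions}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}(a)]
Run Algorithm~\ref{alg:main} with $m=\lceil C_pQ\log(3n)\rceil$, minimizing over $(f,x)$.
The class $\lip_1$ is invariant under the rescaling in Section~\ref{sec:correct}, and its
restrictions to a bounded interval form a compact set. So it suffices to prove
Lemma~\ref{lem:main} for $m\ge Q\log(3n)$ with the supremum taken over $\lip_1\times B$. We
may assume $n\ge Q\ge d\vee\eps^{-1}$, since otherwise we can afford to read all of $b$ and
use $\Psi$ itself.

For $p>2$ we discard the large labels as before; that estimate is uniform in $f$. Since
$p\ge1$, the function $\phi$ is Lipschitz on $[-1,1]^2$. It vanishes on both axes, so
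\begin{equation}\label{eq:box}
|\phi(u,v)-\phi(u',v)|\lesssim|u-u'|\wedge|v|\qquad\text{for }u,u',v\in[-1,1].
\end{equation}
If $\mu_i<n^{-5p}$, then $|(Ax)_i|\le n^{-5}d\le n^{-4}$ on $B$ by~\eqref{eq:radius}.
By~\eqref{eq:box} these rows contribute $O(n\cdot n^{-2}\sqrt\eta)=O(\eps\sqrt\eta)$ to the
expected supremum, and we set their labels to $0$ as well.

\emph{Entropy of the links.} Put $s_*=n^{-8p}$ and
$\norm f_\circ=\sup_{|s|\le1}|f(s)|/(|s|\vee s_*)$. We cover $\lip_1$ using a geometric grid;
related coverings appear in~\cite{GTX24,ILTW26}. For $r\in(0,1)$ let $s_0=0$ and
$s_{k+1}=s_k+r(s_k\vee s_*)$. This grid passes $1$ after $O(r^{-1}\log n)$ steps. The ratios
$f(s_k)/(s_{k+1}-s_k)$ start at $0$ and change by at most $2$ at each step. Record their
integer parts, and do the same on the negative axis. There are $\exp(O(r^{-1}\log n))$
possible records, and two functions with the same record are within $3r$ in
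$\norm\cdot_\circ$. Dudley's integral then gives
\begin{equation}\label{eq:links}
\gamma_2\big(\lip_1,\norm\cdot_\circ^{2/3}\big)\lesssim\int_0^2\sqrt{r^{-3/2}\log n}\,dr
\lesssim\sqrt{\log n}.
\end{equation}

\emph{Changing the link.} Let $x\in B$, $t=t_i(x)$ and $\theta=\norm{f-\tilde f}_\circ\le2$,
and let $\tilde\psi_i$ correspond to $\tilde f$. Then
\[
|\psi_i(t)-\tilde\psi_i(t)|\lesssim\theta^{2/3}\big(\eta^{1/3}+\Gamma_i(t)\big),\qquad
\Gamma_i(t)=\begin{cases}|\Phi_i(t)|,&p>1,\\ |t|^{2/3}|y_i|^{1/3},&p=1.\end{cases}
\]
This is trivial if $y_i=0$. Otherwise $\mu_i\ge n^{-5p}$. If $|(Ax)_i|\le s_*$,
then~\eqref{eq:box} bounds the difference by $O(n^{5p}(\theta s_*)^{2/3}\eta^{1/3})$. If
$|(Ax)_i|>s_*$, then $|f_i(t)-\tilde f_i(t)|\le\theta|t|$. For $p>1$ we
use~\eqref{eq:deriv}, and for $p=1$ the difference is at most $2(\theta|t|\wedge|y_i|)$.

Put $R=\sup_{x\in B}(\hE\,\Gamma(t(x))^2)^{1/2}$. Given the sample, the canonical metric of
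$G(\psi(t(x)))$ on $\lip_1\times B$ is at most a constant times
\begin{equation}\label{eq:product}
d_1(x,x')+(\eta^{1/3}+R)\norm{f-\tilde f}_\circ^{2/3}.
\end{equation}
Here $d_1$ is the canonical metric of $G(\Phi(t(x)))$ if $p>1$, and $d_1(x,x')=\rho(x-x')$ if
$p=1$. We claim that $\E\gamma_2(B,d_1)$ and $\E R$ are both $O(\eps\sqrt Q\,\eta^c)$.

For $p>1$, both $\gamma_2(B,d_1)$ and $R$ are at most a constant times the conditional
expected supremum of $G(\Phi(t(x)))$. So Lemmas~\ref{lem:mid} and~\ref{lem:large} prove the
claim.

For $p=1$, let the $X_j$ be independent centered Gaussian processes on $\R$ with covariance
$e^{-(s-s')^2}$. The process
$m^{-1/2}\sum_j|y_{i_j}|\big(X_j(t_{i_j}(x)/|y_{i_j}|)-X_j(0)\big)$, with zero labels omitted,
has canonical metric equivalent to $d_1$. Lemma~\ref{lem:small} therefore gives
$\E\gamma_2(B,d_1)\lesssim\sqrt{d\eta}$. Next let $M=\hE\,|y|^{1/2}aa^\top$. By H\"older's
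inequality and~\eqref{eq:radius}, $R^2\le(d\norm M_F)^{2/3}(\hE|y|)^{1/3}$. Moreover,
\[
\E\norm M_F^2\le\sum_{i,k}\mu_i\mu_k\frac{|y_i|+|y_k|}2\langle a_i,a_k\rangle^2
+\frac{d^2\eta}m\le2d\eta .
\]
Another application of H\"older's inequality gives $\E R^2\lesssim d\eta^{2/3}$, proving the
claim.

By~\eqref{eq:links}, \eqref{eq:product} and the properties of $\gamma_2$, the expected
supremum over $\lip_1\times B$ is $O(\eps\sqrt{Q\log n}\,\eta^c)$ for some $c=c(p)>0$.
Symmetrization as in~\eqref{eq:sym} completes the proof.
\end{proof}

\section{Lower Bound}

In each proof we give a distribution on $b$. By fixing the random bits of the algorithm, it
suffices to consider deterministic algorithms.

In Sections~\ref{sec:lb1} and~\ref{sec:lb2}, $f(t)=t_+$. A linear form $r$ with \emph{label}
$y$ and \emph{weight} $w$ stands for the row $w^{1/p}r$ of $A$ and the entry $w^{1/p}y$ of
$b$. It contributes $w|r(x)_+-y|^p$ to the loss. Our rows come in opposite pairs, so
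\begin{equation}\label{eq:pairs}
\norm{Ax}_p^p=2\norm{f(Ax)}_p^p\le2^{p+1}\big(\cL(x)+\norm b_p^p\big).
\end{equation}
In particular, minimizers exist. Since $\opt\le\cL(0)=\norm b_p^p$, every valid $\hat x$
satisfies
\begin{equation}\label{eq:tol}
\cL(\hat x)\le\opt+2^{p+3}\eps\norm b_p^p .
\end{equation}

\subsection{Case of $p>0$}\label{sec:lb1}

\begin{proof}[Proof of Theorem~\ref{thm:lower1}]
We adapt the biased-coin instance of~\cite{LT25}. Let $\gamma=200\cdot2^{p+3}\eps\le1/4$, and
let $\sigma\in\{\pm1\}^d$ be uniform. For each $j\in[d]$ take $M$ pairs of forms $(x_j,-x_j)$,
each form of weight $1/M$. A pair has labels $(Y,1-Y)$, where $Y$ is a fresh Bernoulli
variable with mean $1/2+\sigma_j\gamma$. Thus $\norm b_p^p=d$.

Let $1/2+\gamma_j$ be the average of the $M$ coins of coordinate $j$. For large $M$, with
probability at least $0.99$ we have $\sigma_j\gamma_j\ge\gamma/2$ for all $j$. At $x_j=\pm u$
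with $u\ge0$, coordinate $j$ contributes $\ell(u)\mp\gamma_je(u)$, where
\[
\ell(u)=\tfrac12\big(1+u^p+|1-u|^p\big),\qquad e(u)=1+u^p-|1-u|^p\ge0 .
\]
The function $\ell$ has a minimizer in $[1/2,1]$, and $e\ge1$ there. So on the above event,
each $j$ with $\sigma_j\hat x_j\le0$ adds at least $\gamma/2$ to $\cL(\hat x)-\opt$.
By~\eqref{eq:tol}, a valid output has at most $d/100$ such coordinates.

An algorithm with success probability $4/5$ therefore guesses $\sigma$ with an expected
fraction of errors at most $0.22$. By Fano's inequality for each coordinate, its transcript
has mutual information $\Omega(d)$ with $\sigma$. A query reveals at most one new coin, which
adds at most $\KL(\mathrm{Ber}(1/2+\gamma)\|\mathrm{Ber}(1/2))\le4\gamma^2$ to this
information. Hence $\Omega(d/\gamma^2)$ queries are needed.
\end{proof}

\subsection{Case of $p\ge2$}\label{sec:lb2}

We first assume that $d$ exceeds a constant depending on $p$. Smaller $d$ is treated at the
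end.

\paragraph{The Code}
Let $s=\lceil p/2\rceil$ and $D=\lfloor(d-1)/(2s)\rfloor$. Let $N=2^K$ be the largest power of
two not exceeding $(D/p)^{p/2}$, so that $N\asymp d^{p/2}$. For $z,v\in\mathbb F_2^K$ write
$\chi_z(v)=(-1)^{\langle z,v\rangle}$. If $\pi_1,\dots,\pi_D$ are independent and uniform in
$\mathbb F_2^K$ and $z\ne0$, Khintchine's inequality gives
$\E|D^{-1}\sum_u\chi_z(\pi_u)|^p\le(p/D)^{p/2}$. We can therefore fix the $\pi_u$ so that
\begin{equation}\label{eq:bias}
\sum_{z\in\mathbb F_2^K}\Big|\frac1D\sum_{u=1}^D\chi_z(\pi_u)\Big|^p\le2 .
\end{equation}
Split $\mathbb F_2^K=V_1\oplus\dots\oplus V_s$ with $\dim V_l\le\lceil K/s\rceil$. Then
$|V_l|\le2D/p\le D$. Let $\pi_u^l$ be the component of $\pi_u$ in $V_l$. The coordinates of
$x$ are
\[
x_\star,\qquad x_{l,v}\ \ (l\in[s],\ v\in V_l),\qquad x'_{l,u}\ \ (l\in[s],\ u\in[D]),
\]
and $x'_{0,u}$ is another name for $x_\star$. There are at most $d$ coordinates, and any
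remaining columns of $A$ are zero. For $z\in\mathbb F_2^K$ define the sign vector $c^z$ by
\[
c_\star=1,\qquad c_{l,v}=\chi_z(v),\qquad c'_{l,u}=\chi_z(\pi_u^1+\dots+\pi_u^l).
\]
The set $\cC=\{\pm c^z\}$ has $2N$ elements and is a group under the coordinatewise product
$\odot$. For $c\in\cC$ put $h_c(x)=D^{-1}\sum_uc'_{s,u}x'_{s,u}$.

The tester picks $l\in[s]$, $v,w\in V_l$ and $u\in[D]$ uniformly. It then checks one of the
equations
\[
x_\star\,x_{l,v}\,x_{l,w}\,x_{l,v+w}=1,\qquad\qquad
x'_{l-1,u}\,x'_{l,u}\,x_{l,v}\,x_{l,v+\pi_u^l}=1,
\]
each with probability $1/2$. Every element of $\cC$ passes every check.

\begin{lemma}\label{lem:test}
If a sign vector $\xi$ is rejected with probability $\theta$, then $h_c(\xi)\ge1-8s\theta$ for
some $c\in\cC$.
\end{lemma}
\begin{proof}
Negating $\xi$ does not affect the checks, so assume $\xi_\star=1$. Let $\theta_l$ and
$\theta_l'$ be the rejection probabilities of the two checks for a given $l$. Then
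$\sum_l(\theta_l+\theta_l')=2s\theta$. By Lemma~\ref{lem:blr}, $\xi_{l,\cdot}$ is
$\theta_l$-close to a character of $V_l$. These $s$ characters are the restrictions of a
single $\chi_z$. Both $v$ and $v+\pi_u^l$ are uniform in $V_l$, so
$\xi'_{l,u}=\xi'_{l-1,u}\chi_z(\pi_u^l)$ for all but a fraction $\theta_l'+2\theta_l$ of the
indices $u$. A union bound over $l$ gives $\xi'_{s,u}=\chi_z(\pi_u)$ for all but a fraction
$4s\theta$ of the indices.
\end{proof}

\paragraph{The Matrix}
For each outcome of the tester, with probability $w$ and coordinates $j_1,\dots,j_4$ (not
necessarily distinct), include the sixteen forms
\[
\pm x_{j_k}\quad(k\in[4]),\qquad\qquad
\frac12\sum_{k=1}^4\sigma_kx_{j_k}\quad
\big(\sigma\in\{\pm1\}^4,\ \sigma_1\sigma_2\sigma_3\sigma_4=-1\big),
\]
each with label $1$ and weight $w$. They make up eight opposite pairs, and a pair $\pm r$
contributes $w\big(1+\big||r(x)|-1\big|^p\big)$. Write the total contribution of these rows as
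$8+\cT(x)$, so that $\cT\ge0$. On a sign vector that passes the check, all sixteen forms have
absolute value $1$. On a sign vector that fails it, the last eight have absolute value $0$
or $2$.

Next, for each $c\in\cC$ include a \emph{block} of $M$ copies of $h_c$, each of weight
$\alpha/M$. In the \emph{null instance} all labels in the blocks are $0$, and the loss is
\[
\cL_0(x)=8+\cT(x)+\alpha\sum_{c\in\cC}h_c(x)_+^p .
\]

\begin{lemma}\label{lem:ties}
If $\alpha=\alpha(p)\in(0,1)$ is small enough, then for every $c\in\cC$ the function $\cL_0$
has a minimizer $x^c$ with $3/4\le h_c(x^c)\le2$.
\end{lemma}
\begin{proof}
By~\eqref{eq:bias}, the all-ones vector has loss at most $8+2\alpha$. Hence a minimizer $x$
satisfies $\cT(x)\le2\alpha$, and $h_c(x)\le2$ for all $c$. Let $\xi$ be the vector of signs of
$x$, taking the sign of $0$ to be $1$.

Consider a check that $\xi$ fails. Either some $\big||x_{j_k}|-1\big|$ is at least $1/4$, or
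each of the last eight forms satisfies $|r(x)-r(\xi)|\le1/2$ and thus
$\big||r(x)|-1\big|\ge1/2$. In both cases the check contributes at least $4^{-p}w$ to
$\cT(x)$. So $\xi$ is rejected with probability at most $2\cdot4^p\alpha$. Also, with
probability $1/(2s)$ the tester makes the second check with $l=s$, which gives
$D^{-1}\sum_u|x'_{s,u}-\xi'_{s,u}|^p\le4s\alpha$. By Lemma~\ref{lem:test}, some $c_0\in\cC$ has
\[
h_{c_0}(x)\ge1-16s4^p\alpha-(4s\alpha)^{1/p}\ge3/4 .
\]
Multiplication by an element of $\cC$ permutes the sixteen forms of each check and permutes
the forms $h_c$. It therefore preserves $\cL_0$, and we can take $x^c=c\odot c_0\odot x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower2}]
Fix $\alpha$ as in Lemma~\ref{lem:ties}. Choose $\gamma\asymp\eps$ so that $\gamma^{-p}$ is an
integer and $2^{-p}\alpha\gamma>17\cdot2^{p+3}\eps$. Since $\eps$ is small, $\gamma\le1/4$. Put
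$\ell=\lceil\log(1/\delta)\rceil$ and $M=\ell\gamma^{-p}$. To draw $b$, choose $c\in\cC$
uniformly, choose $\ell$ distinct rows of its block uniformly, and change their labels to
$1/\gamma$. Then $\norm b_p^p=16+\alpha\le17$, and the loss is
\[
\cL_c(x)=\cL_0(x)+\alpha\,\omega(h_c(x)_+),\qquad \omega(u)=|1-\gamma u|^p-(\gamma u)^p .
\]
On $[0,2]$ we have $\omega'\le-p2^{1-p}\gamma$. If $h_c(\hat x)\le1/2$, comparison with $x^c$
therefore gives
\[
\cL_c(\hat x)-\opt\ge\alpha\big(\omega(1/2)-\omega(3/4)\big)\ge2^{-p}\alpha\gamma,
\]
which contradicts~\eqref{eq:tol}. So a valid output has $h_c(\hat x)>1/2$.
By~\eqref{eq:pairs} and~\eqref{eq:tol}, it also satisfies
$\alpha\sum_{c'}h_{c'}(\hat x)_+^p\le\norm{f(A\hat x)}_p^p\lesssim1$. Consequently a fixed vector
is valid for only $O_p(1)$ values of $c$, which is at most $N/2$ when $d$ is large.

Run a deterministic algorithm with at most $m$ queries on the null instance. At least $N$ of
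the $2N$ blocks receive at most $m/N$ queries each. For at least $N/2$ of these blocks $c$,
the output of this run is invalid for $\cL_c$.

If $m/N>M/2$, the theorem already holds. Otherwise, for each such $c$ the queried rows avoid
the $\ell$ changed rows with probability at least
$(1-2\ell/M)^{m/N}\ge e^{-4\gamma^pm/N}$. In that event the algorithm behaves exactly as on the
null instance, and fails. Thus $\delta\ge\frac14e^{-4\gamma^pm/N}$, which means that
\[
m\ge\frac N{4\gamma^p}\log\frac1{4\delta}\gtrsim\frac{d^{p/2}}{\eps^p}\log\frac1\delta .
\]

Finally, suppose $d=O_p(1)$. Use the single coordinate $x_\star$, the single check
$x_\star^4=1$, the group $\cC=\{\pm1\}$ and the forms $h_c(x)=cx_\star$. Lemma~\ref{lem:ties}
still holds, because $\big||x_\star|-1\big|^p\le\cT(x)$. No vector has $h_c(x)>1/2$ for both
values of $c$. The same argument then gives $m>M/2$ or $\delta\ge\frac12e^{-4\gamma^pm}$, and
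in either case $m\gtrsim\eps^{-p}\log(1/\delta)$.
\end{proof}

\subsection{Case of an Unknown Link Function}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}(b)]
Let $K=\lfloor\log_2(n/d)\rfloor$ and $c=1-2^{-1/p}$. For $j\in[d]$ and $0\le k<K$, group
$(j,k)$ consists of $2^k$ copies of the row $2^{-k/p}e_j^\top$. The remaining rows are zero.
Choose $J\in[d]$ and $\sigma\in\{0,1\}^K$ uniformly. The entries of $b$ equal
$c\sigma_k2^{-k/p}$ on group $(J,k)$ and are $0$ elsewhere.

The piecewise linear function through the origin and the points
$(2^{-k/p},c\sigma_k2^{-k/p})$ is $1$-Lipschitz. Together with $x=e_J$ it fits $b$ exactly.
Hence $\opt=0$ and $\norm{Ax^*}_p^p\le K$, and a valid output has loss at most $\eps K$.

Suppose that at least $K/2$ of the groups $(J,k)$ are never queried. Given $J$ and the
transcript, their bits are independent and uniform. Every prediction is constant on a group,
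so each of these groups contributes at least $(c/2)^p$ with probability at least $1/2$,
independently. With probability at least $1/2$ the loss is then at least $(c/2)^pK/4$, which
exceeds $\eps K$.

The supposition always holds if there are at most $K/2$ queries. For a non-adaptive algorithm
with at most $dK/4$ queries, it holds with probability at least $1/2$ over $J$. In both cases
the algorithm fails with probability at least $1/4$. Taking $d=1$ in the first case, and adding
zero columns if needed, gives the bound $\Omega(\log n)$.
\end{proof}

\section{Conclusion}

For a known Lipschitz link function and every $p>0$, active regression with the
guarantee~\eqref{eq:goal} has query complexity $\Theta_p(d^{1\vee p/2}/\eps^{2\vee p})$. In the
worst case adaptivity gains only a constant factor, and the ReLU function is already as hard
as any link. For $p\ge2$, failure probability $\delta$ costs exactly a factor
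$\Theta(\log(1/\delta))$. We have not determined the optimal dependence on $\delta$ for $p<2$.
For an unknown link and $p\ge1$, the complexity is $\Theta(\log n)$ when $d$ and a small $\eps$
are fixed, and the optimal joint dependence on $n$, $d$ and $\eps$ is not settled here.

\end{document}
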